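\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\gz}{\mathfrak{z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Left-symmetric Algebras on Restricted Simple Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

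\begin{abstract}
We study the existence problem for left-symmetric algebras on simple Lie algebras over an algebraically closed field of characteristic $p>0$. There are two main results: (i) for $p>5$, a restricted simple Lie algebra admits a left-symmetric algebra if and only if it is a Witt algebra $W(m)$, a special algebra $S(m)$, or the contact algebra $K(3)$, and (ii) for any $p$, a classical simple Lie algebra admits one if and only if it is $\psl_n$ with $p=2$ or $\sll_2$ with $p=3$. The proofs adapt a method of Dimitrov and Zhang for Lie superalgebras. We determine the small modules and compare their 1-cocycles with evaluation maps.
\end{abstract}

\maketitle

\section{Introduction}

A vector space with a bilinear product is a \emph{left-symmetric algebra} (LSA) if
\begin{equation}
(x\cdot y)\cdot z-x\cdot(y\cdot z)=(y\cdot x)\cdot z-y\cdot(x\cdot z)
\end{equation}
for all $x,y,z$. The commutator $[x,y]=x\cdot y-y\cdot x$ is then a Lie bracket, and we speak of an LSA \emph{on} the resulting Lie algebra $\g$. Over the real numbers, LSAs on $\g$ describe the left-invariant affine structures on the simply connected Lie group of $\g$; see the survey \cite{Bu06}.

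In characteristic zero there are no LSAs on semisimple Lie algebras, \cite{He,Me}. This fails for Lie superalgebras. Dimitrov and Zhang, \cite{DZ}, constructed a left-symmetric superalgebra on every $\sll(m+1|m)$ and showed that there is none on $\sll(m|1)$ for $m\geq3$.

It also fails in characteristic $p>0$. The standard example is the Witt algebra $W(m)$, with the product $f\partial_i\cdot g\partial_j=f\partial_i(g)\partial_j$. The problem of deciding which simple modular Lie algebras admit LSAs was taken up by Burde, \cite{Bu94}. He classified the LSAs on $\sll_2$ for $p=3$. For classical Lie algebras he obtained, under additional hypotheses, the necessary condition that $p$ divide $\dim\g$. He also observed that LSAs arise from nonsingular derivations, which exist on certain non-restricted algebras of Cartan type, see \cite{BKK}. To our knowledge the problem has remained open for the classical algebras and for the special, Hamiltonian and contact algebras.

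We solve it for all restricted simple Lie algebras when $p>5$. By the classification theorem, \cite{BW,PS}, these are the classical algebras and the four series
\[
W(m;\underline1),\qquad S(m;\underline1)^{(1)}\ (m\geq3),\qquad H(2r;\underline1)^{(2)},\qquad K(2r+1;\underline1)^{(1)},
\]
which we abbreviate to $W(m)$, $S(m)$, $H(2r)$ and $K(2r+1)$.

\begin{thm}\label{thm1}
Let $p>5$. A restricted simple Lie algebra admits an LSA if and only if it is isomorphic to $W(m)$ with $m\geq1$, to $S(m)$ with $m\geq3$, or to $K(3)$.
\end{thm}

For the classical algebras we need no restriction on $p$. By a \emph{classical simple} Lie algebra we mean a simple Lie algebra of the form $\operatorname{Lie}(G)/Z$, where $G$ is a simply connected simple algebraic group and $Z$ is the center of $\operatorname{Lie}(G)$. In type $A_{n-1}$ we denote this quotient by $\psl_n$; it equals $\sll_n$ when $p\nmid n$.

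\begin{thm}\label{thm2}
Let $p$ be arbitrary. A classical simple Lie algebra $\g$ admits an LSA if and only if one of the following holds:
\begin{enumerate}
\item $p=2$ and $\g\cong\psl_n$ for some $n\geq3$;
\item $p=3$ and $\g\cong\sll_2$.
\end{enumerate}
\end{thm}

\begin{rem}
The dimension of $S(m)$ is $(m-1)(p^m-1)$ and that of $K(2r+1)$ is usually $p^{2r+1}$. Hence, for restricted simple Lie algebras, divisibility of the dimension by $p$ is neither necessary nor sufficient. We do not treat the non-restricted simple Lie algebras, or the non-existence question in Cartan type for $p\leq5$.
\end{rem}

Our strategy is that of \cite{DZ}. An LSA on $\g$ amounts to a bijective 1-cocycle, and the module involved is small because its dimension is $\dim\g$. One lists the simple modules which can occur, shows that the 1-cocycles are evaluation maps, and checks that these cannot be bijective. In characteristic $p$ there are two new difficulties: the modules need not be restricted, and some 1-cocycles are not evaluation maps. The latter are the source of our examples. The example on $\psl_n$ is modelled on that of \cite{DZ} for $\sll(m+1|m)$, which uses two copies of the exterior square of the standard module. We use two copies of the module of quadratic forms.

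Section \ref{sec2} collects three general lemmas. In Section \ref{sec3} we prove the non-existence part of Theorem \ref{thm2}. Section \ref{sec4} describes the small modules of the Hamiltonian and contact algebras, and in Section \ref{sec5} we show that $H(2r)$ for $r\geq1$ and $K(2r+1)$ for $r\geq2$ admit no LSAs. In Section \ref{sec6} we construct the examples and complete the proofs of both theorems.

\subsection*{Notation and conventions}
The ground field $k$ is algebraically closed of characteristic $p>0$. Lie algebras and modules are finite-dimensional. A module $L$ of a restricted Lie algebra has \emph{$p$-character} $\chi\in\g^*$ if $x^p-x^{[p]}$ acts on $L$ as $\chi(x)^p$ for all $x$. Every simple module has a $p$-character, and a module is \emph{restricted} if its $p$-character is zero. We write $U_\chi(\g)$ for the reduced enveloping algebra. The Lie derivative and the contraction along a vector field $X$ are $\LL_X$ and $\iota_X$.

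\section{Left-symmetric algebras}\label{sec2}

\subsection{LSAs and 1-cocycles}
A \emph{1-cocycle} of $\g$ with values in a module $M$ is a linear map $q:\g\to M$ such that $q([x,y])=xq(y)-yq(x)$. The coboundaries are the \emph{evaluation maps} $\ev_a(x)=xa$, $a\in M$. If $q$ is bijective, then $x\cdot y=q^{-1}(xq(y))$ is an LSA on $\g$. Conversely, left multiplication makes an LSA on $\g$ into a $\g$-module, for which the identity map is a 1-cocycle. Thus $\g$ admits an LSA if and only if it has a bijective 1-cocycle, cf. \cite{Bai,Me}.

The count in the next lemma is familiar from the theory of algebraic groups, see \cite{LST}.

\begin{lem}\label{lem:triv}
Let $\g=[\g,\g]$ and let $q:\g\to M$ be a surjective 1-cocycle.
\begin{enumerate}
\item Every simple quotient of $M$ is non-trivial.
\item The number of trivial composition factors of $M$ is at most $\sum\dim H^1(\g,L^*)$, where $L$ runs over the non-trivial composition factors, with multiplicities.
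\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $M=q([\g,\g])\subseteq\g M$.

(2) Let $0=N_0\subset N_1\subset\cdots$ be a composition series of $M^*$. By (1), $N_i^\g=0$ for all $i$. If $N_i/N_{i-1}$ is trivial, then $H^1(\g,k)=0$ gives the exact sequence
\[
0\to k\to H^1(\g,N_{i-1})\to H^1(\g,N_i)\to0,
\]
so $\dim H^1$ drops by one at this step. If $N_i/N_{i-1}=L^*$ is non-trivial, then $\dim H^1$ grows by at most $\dim H^1(\g,L^*)$. The claim follows from $\dim H^1(\g,M^*)\geq0$.
\end{proof}

\begin{lem}[Jacobson, \cite{Jac}]\label{lem:jac}
A restricted simple Lie algebra has no bijective 1-cocycle with values in the adjoint module.
\end{lem}

\begin{proof}
Such a cocycle is a nonsingular derivation. Its generalized eigenspaces grade $\g$ by the additive group of $k$, with $\g_0=0$. If $x$ is homogeneous, then $\ad x^{[p]}=(\ad x)^p$ has degree zero. As $\g$ has no center, $x^{[p]}\in\g_0=0$. By Jacobson's form of Engel's theorem for weakly closed sets, $\g$ is nilpotent, a contradiction.
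\end{proof}

\subsection{A lower bound for dimensions}
We use the following standard estimate three times.

\begin{lem}\label{lem:eig}
Let $\ga\subseteq\g$ be an abelian subalgebra and $\gz\subseteq\g$ a subspace with $[\ga,\gz]\subseteq\ga$. Let $v$ be an eigenvector of $\ga$ in a $\g$-module $L$, with eigenvalue $\lambda\in\ga^*$. If the pairing $\lambda([a,z])$ on $\ga\times\gz$ has rank $d$, then $\dim L\geq p^d$.
\end{lem}

\begin{proof}
Choose $a_i\in\ga$ and $z_j\in\gz$, $1\leq i,j\leq d$, with $\lambda([a_i,z_j])=\delta_{ij}$. Put $v_n=z_1^{n_1}\cdots z_d^{n_d}v$ for $0\leq n_j<p$, and $|n|=\sum n_j$. Moving $a_i$ to the right shows that $(a_i-\lambda(a_i))v_n$ equals $n_iv_{n-e_i}$ plus a combination of vectors $v_{n'}$ with $|n'|\leq|n|-2$. Hence a non-trivial linear relation among the $v_n$ of top degree $e\geq1$ yields one of top degree $e-1$. There is none of degree zero, so the $v_n$ are linearly independent.
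\end{proof}

\section{LSAs on classical Lie algebras}\label{sec3}

Let $G$ be simply connected and simple, with maximal torus $T$, weight lattice $\Lambda$, highest root $\theta$, dual Coxeter number $h^\vee$ and fundamental weights $\varpi_i$. Put $\tilde\g=\operatorname{Lie}(G)$ and $\g=\tilde\g/Z$. The algebra $\g$ is simple unless $p=2$ and the type is $A_1$, $B_\ell$, $C_\ell$ or $F_4$, or $p=3$ and the type is $G_2$. For $p=2$ the algebra of type $G_2$ is isomorphic to $\psl_4$.

Leaving aside the two cases in Theorem \ref{thm2}, we therefore assume throughout this section: \emph{if $p=2$, the type is $D_\ell$ $(\ell\geq4)$ or $E_\ell$; if $p=3$, the type is not $A_1$ or $G_2$.}

The roots $\beta$ with $\langle\beta,\theta^\vee\rangle=1$ form $h^\vee-2$ pairs $\{\beta,\theta-\beta\}$. The corresponding structure constants are $\pm1$, $\pm2$ (types $B$, $C$, $F$) or $\pm3$ (type $G_2$). Under our assumption, $[e_\beta,e_{\theta-\beta}]$ is thus a nonzero multiple of $e_\theta$.

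\subsection{Small modules}
The restricted simple $\tilde\g$-modules are the simple $G$-modules $L(\lambda)\subseteq H^0(\lambda)$ with restricted highest weight. By L\"ubeck's tables, \cite{Lu}, those of dimension at most $\dim G$ are the trivial module, the adjoint module $\g$ and, up to diagram automorphisms, the following:
\begin{equation}\label{table}
\begin{array}{lll}
\text{type}&\lambda&\dim L(\lambda)\\ \hline
A_{n-1}&\varpi_1;\ \varpi_2\ (n\geq4);\ 2\varpi_1\ (n\geq3)&n;\ \binom n2;\ \binom{n+1}2\\
A_5,A_6,A_7&\varpi_3&20,\ 35,\ 56\\
B_\ell\ (\ell\geq3)&\varpi_1;\ \varpi_\ell\ (\ell\leq6)&2\ell+1;\ 2^\ell\\
C_\ell\ (\ell\geq2)&\varpi_1;\ \varpi_2;\ \varpi_3\ (\ell=3)&2\ell;\ 2\ell^2-\ell-1-\varepsilon;\ 14\\
D_\ell\ (\ell\geq4)&\varpi_1;\ \varpi_\ell\ (\ell\leq7)&2\ell;\ 2^{\ell-1}\\
G_2,F_4,E_6,E_7&\varpi_1,\ \varpi_4,\ \varpi_1,\ \varpi_7&7,\ 26-\varepsilon,\ 27,\ 56.
\end{array}
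\end{equation}
Here $\varepsilon=\varepsilon(\lambda)=\dim H^0(\lambda)/L(\lambda)$. It equals $1$ for $(C_\ell,\varpi_2)$ with $p\mid\ell$ and for $(F_4,\varpi_4)$ with $p=3$, and it is zero in all other cases. Note that $\langle\lambda,\theta^\vee\rangle=1$ for every weight in \eqref{table} except $2\varpi_1$.

\begin{prop}\label{prop:fac}
If $q:\g\to M$ is a bijective 1-cocycle, then every non-trivial composition factor of $M$ is one of the modules \eqref{table}.
\end{prop}

\begin{proof}
The adjoint module is excluded by Lemma \ref{lem:jac}. It remains to exclude a composition factor $L$ with $p$-character $\chi\neq0$. The bound we need is of Kac--Weisfeiler type, cf. \cite{Pr}, and can be obtained directly.

The conjugates of $e_\theta$ span $\g$. After twisting by an element of $G$ we may assume that $\chi(e_\theta)\neq0$. Since $e_\theta^{[p]}=0$, the operator $e_\theta$ is invertible on $L$. Choose $h\in\operatorname{Lie}(T)$ with $\theta(h)=1$, and one root $\beta_i$ from each of the pairs above. Let $\ga$ be spanned by $e_\theta$ and the $e_{\beta_i}$, and let $\gz$ be spanned by $h$ and the $e_{\theta-\beta_i}$. The pairing in Lemma \ref{lem:eig} has a triangular matrix whose diagonal entries are nonzero multiples of the eigenvalue of $e_\theta$. Hence $\dim L\geq p^{h^\vee-1}$.

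This number exceeds $\dim\g$ unless $p=3$ and the type is $C_2$. In that case, taking traces in $e_\theta^{-1}he_\theta-h=1$ gives $3\mid\dim L$. So $\dim L=9$ and the other composition factor of $M$ is trivial. The central element $e_\theta^p$ splits it off as a direct summand, contrary to Lemma \ref{lem:triv}(1).
\end{proof}

\subsection{Evaluation maps}
The cohomology of these modules is known, see \cite{Jan91}. We include the short argument for the statement we use.

\begin{prop}\label{prop:ev}
Let $L=L(\lambda)$ be a $\g$-module from \eqref{table}. Every 1-cocycle $\g\to L$ is the evaluation map at a point of $H^0(\lambda)$. In particular, $\dim H^1(\g,L)\leq\varepsilon(\lambda)$.
\end{prop}

\begin{proof}
It suffices to treat cocycles of $\tilde\g$. The group $G$ acts on $H^1(\tilde\g,L)$ and its Lie algebra acts trivially, so all weights lie in $p\Lambda$. We claim that they are zero.

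Otherwise there is a nonzero cocycle $q$ of weight $p\nu$ with $\nu\neq0$ dominant. The root vectors generate $\tilde\g$, so $q(e_\beta)\neq0$ for some root $\beta$, and $\mu=\beta+p\nu$ is a weight of $L$. In rank one this gives $p\leq3$, which is excluded. In higher rank $e_{-\theta}$ is a bracket of other root vectors, so we may take $\beta\neq-\theta$. Then
\[
p-1\leq\langle\mu,\theta^\vee\rangle\leq\langle\lambda,\theta^\vee\rangle .
\]
Two cases remain.

(i) $p=3$ and $\lambda=2\varpi_1$ in type $A$. Then $3\nu=\epsilon_a+\epsilon_b+\epsilon_i-\epsilon_j$, and the coordinates of this vector are congruent modulo $3$ but not all equal. If $j\in\{a,b\}$, they lie in $\{0,1,2\}$, which is impossible. Otherwise the $j$-th coordinate is $-1$, and the others are non-negative, congruent to $2$, and have sum $3$. This is again impossible.

(ii) $p=2$, in type $D$ or $E$. Normalize the roots by $(\beta,\beta)=2$. The weight $\mu$ is minuscule and $(\mu,\beta)=2+2(\nu,\beta)$ is even, so $(\mu,\beta)=0$. Hence $4(\nu,\nu)=(\mu,\mu)+2$. But $(\mu,\mu)<2$ for the modules in \eqref{table}, while $(\nu,\nu)\geq1$.

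This proves the claim, so $G$ acts trivially on $H^1(\tilde\g,L)$. Let $G_1$ be the Frobenius kernel. Since $L^{G_1}=0$, we have $H^1(\tilde\g,L)=H^1(G_1,L)$, and the inflation--restriction sequence gives $H^1(G_1,L)^G=H^1(G,L)$. The last group is the image of $(H^0(\lambda)/L)^G$ under the connecting map, because $H^1(G,H^0(\lambda))=0$; see \cite[I.9, II.4.13]{Jan}. So every cocycle has the form $\ev_a$ with $a\in H^0(\lambda)$.
\end{proof}

\begin{prop}\label{prop:cl}
Under the assumption of this section, $\g$ admits no LSA.
\end{prop}

\begin{proof}
Let $q:\g\to M$ be a bijective 1-cocycle and $L$ a simple quotient of $M$. By Lemma \ref{lem:triv} and Propositions \ref{prop:fac} and \ref{prop:ev}, $L=L(\lambda)$ is in \eqref{table} and some evaluation map of $H^0(\lambda)$ has rank $\dim L$.

The module $H^0(\lambda)$ is a reduction modulo $p$ of the simple complex module $V_\C(\lambda)$, and the generic rank of evaluation maps can only drop under reduction. Thus the complex group has an orbit of codimension at most $\varepsilon(\lambda)$ in $V_\C(\lambda)$. If $\varepsilon(\lambda)=1$, there are at least two algebraically independent invariants, so this is impossible. Hence there is a dense orbit. By \cite{SK}, up to diagram automorphisms this happens only for $(A_{n-1},\varpi_1)$, $(A_{n-1},\varpi_2)$ with $n$ odd, $(C_\ell,\varpi_1)$ and $(D_5,\varpi_5)$.

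We now count dimensions. By Lemma \ref{lem:triv}(2) and Proposition \ref{prop:ev}, $M$ has no trivial composition factors in types $A$ and $D$.

\emph{Type $A_{n-1}$.} Here $p$ is odd, so the identity matrix acts non-trivially on $L$. Thus $p\nmid n$ and $\dim M=n^2-1$. Let $n'=n$ for odd $n$ and $n'=n/2$ for even $n$. If $n\neq6$, all dimensions in \eqref{table} are divisible by $n'$. This forces $n=2$, and then all of them are even while $\dim M=3$. If $n=6$, then $\dim L=6$, and $35-6=29$ is not a sum of numbers from $\{6,15,20,21\}$.

\emph{Type $D_5$.} Here $\dim M$ is $44$ or $45$. Neither has the form $10a+16b$ with $a\geq0$ and $b\geq1$.

\emph{Type $C_\ell$.} The kernel of $M\to L$ has dimension $\ell(2\ell-1)$. If $L(\varpi_2)$ occurs in it, the remaining $1+\varepsilon$ dimensions consist of trivial factors, whereas Lemma \ref{lem:triv}(2) allows at most $\varepsilon$. If $L(\varpi_2)$ does not occur, there are no trivial factors. Then $\ell(2\ell-1)$ is a multiple of $2\ell$ or, for $\ell=3$, an even number. Both are false.
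\end{proof}

\section{Representations of $H(2r)$ and $K(2r+1)$}\label{sec4}

In this section and the next, $p>5$ and $\g$ is either $H(2r)$ with $r\geq1$ or $K(2r+1)$ with $r\geq2$. Accordingly we put $m=2r$ or $m=2r+1$. Our general reference is \cite{St}.

\subsection{Definitions}
Let $P=k[x_1,\dots,x_r,y_1,\dots,y_r]/(x_i^p,y_i^p)=\bigoplus_{d=0}^tP_d$, where $t=2r(p-1)$, with the bracket $\{f,g\}=\sum(f_{x_i}g_{y_i}-f_{y_i}g_{x_i})$. Then $V=P_1$ is a symplectic space and $\gs=P_2\cong\mathfrak{sp}(V)$. Each $P_d$ is a simple $\gs$-module, \cite{SZ}. It is trivial only for $d\in\{0,t\}$ and isomorphic to $V$ only for $d\in\{1,t-1\}$.

The Hamiltonian algebra is $H(2r)=P_{<t}/k$. It acts by derivations on $O=P$.

In the contact case let $O=P[z]/(z^p)$ and $\alpha=dz+\sum(x_idy_i-y_idx_i)$. Let $\hat K$ consist of the derivations $X$ of $O$ such that $\LL_X\alpha=\kappa(X)\alpha$ for some $\kappa(X)\in O$. The map $X\mapsto\alpha(X)/2$ identifies $\hat K$ with $O$. Then $\kappa(f)=2f_z$ and
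\begin{equation}\label{bracket}
[f,g]=\Delta(f)g_z-\Delta(g)f_z+\{f,g\},\qquad\Delta(f)=2f-\sum(x_if_{x_i}+y_if_{y_i}).
\end{equation}
The algebra $K(2r+1)$ equals $\hat K$ if $p\nmid r+2$. Otherwise it is spanned by all monomials except the highest one.

Give $x_i,y_i$ degree $1$ and $z$ degree $2$, and let $D$ be the top degree of $O$. The polynomials of degree $j+2$ form the component $\g_j$ of a grading, and $\g_{D-3}\neq0$. We have $\g_{-1}=V$, and $\g_0=\gs$ or $\gs\oplus kz$. The ideal $\g_{\geq1}$ of $\g_{\geq0}$ is $p$-nilpotent. The Lie algebra of the algebraic group $\operatorname{Aut}(\g)$ contains $\ad\g_{\geq0}$, \cite{Wi}.

For a $U_\chi(\g_{\geq0})$-module $E$ let $C_\chi(E)=\Hom_{U_\chi(\g_{\geq0})}(U_\chi(\g),E)$. For every $U_\chi(\g)$-module $L$ we have
\begin{equation}\label{frob}
\Hom_\g(L,C_\chi(E))=\Hom_{\g_{\geq0}}(L,E).
\end{equation}
The module $C_\chi(E)$ is a free $O$-module with fibre $E$ at the origin, on which $\g$ acts according to the Leibniz rule. Conversely, every such module with $p$-character $\chi$ is coinduced from its fibre. If $\chi\neq0$, then $H^1(\g,C_\chi(E))=0$, since a central element of the augmentation ideal acts invertibly. For $\chi=0$, the modular Shapiro lemma, \cite{Dz,FS}, gives
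\begin{equation}\label{shapiro}
\dim H^1(\g,C_0(E))=\dim H^1(\g_{\geq0},E)+m\dim E^{\g_{\geq0}}.
\end{equation}

A \emph{rank one module} is a module $C_\chi(E)$ with $\dim E=1$; in the Hamiltonian case we require $\chi=0$, which leaves only $O$. Every rank one module is of the form $O_\eta$, the space $O$ with the action $X\cdot f=Xf+\eta(X)f$ for a 1-cocycle $\eta:\g\to O$. The dual of $O_\eta$ is the rank one module $O_{\operatorname{div}-\eta}$.

Let $\Omega^j$ be the module of $j$-forms. In the Hamiltonian case put $\Omega_h^j=\Omega^j$. In the contact case put, following Rumin \cite{Ru},
\[
\Omega^1_h=\Omega^1/O\alpha,\qquad\Omega^2_h=\Omega^2/(\alpha\wedge\Omega^1+O\,d\alpha).
\]
In both cases $d$ embeds $O/k$ into $\Omega_h^1$. We denote the fibre of $\Omega^1_h$ by $V_1$. It is the $\gs$-module $V$, on which $z$ acts by $1$ in the contact case. The fibre of $\Omega^2_h$ is a quotient of $\wedge^2V$, on which $z$ acts by $2$.

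\subsection{Cocycles of the contact algebra}

\begin{lem}\label{lem:gen}
Let $\g=K(2r+1)$ and $N=\g_{\geq1}/[\g_{\geq1},\g_{\geq1}]$. Then $\Hom_\gs(N,k)=0$ and $\dim\Hom_\gs(N,V)\leq1$.
\end{lem}

\begin{proof}
Each $\g_j$ is a direct sum of simple modules $P_dz^b$. Since $t-2>2(p-1)$, at most one of them is trivial and at most one is isomorphic to $V$. It therefore suffices to find, for every such summand of $\g_{\geq1}$ other than $P_1z$, a bracket of elements of $\g_{\geq1}$ with a nonzero component in it. We use \eqref{bracket}. Let $f$ be the highest monomial of $P$.

For $b\geq2$, the brackets $[x_1z,y_1z^{b-1}]$ and $[x_1^2z,y_1z^{b-1}]$ have the components $z^b$ and $2x_1z^b$. If $w$ is a monomial of degree $t$ or $t-1$ divisible by a cubic monomial $u$, and $b\leq p-2$, then $[u,(w/u)z^{b+1}]$ has the component $-(b+1)wz^b$. Finally,
\[
[x_1^3,(f/x_1^2)z^{p-1}]=-3(f/y_1)z^{p-1},\qquad[x_1z,(f/x_1)z^{p-1}]=-(2r+4)fz^{p-1},
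\]
and $fz^{p-1}$ belongs to $\g$ only if $p\nmid r+2$.
\end{proof}

For $\g=K(2r+1)$ let $\cZ$ be the space of 1-cocycles $\hat K\to O$ of the form
\[
X\mapsto\theta(X)+c\,\kappa(X),\qquad\theta\in\Omega^1,\quad d\theta=0,\quad c\in k.
\]

\begin{lem}\label{lem:coc}
Let $\g=K(2r+1)$.
\begin{enumerate}
\item Every 1-cocycle $\g\to O$ is the restriction of an element of $\cZ$.
\item If $O_\eta\not\cong O$, then every 1-cocycle $\g\to O_\eta$ is an evaluation map.
\item Every 1-cocycle $\g\to O/k$ is induced by an element of $\cZ$.
\end{enumerate}
\end{lem}

\begin{proof}
For a $\g_0$-module $E$ there is an exact sequence
\[
0\to H^1(\g_0,E)\to H^1(\g_{\geq0},E)\to\Hom_{\g_0}(N,E).
\]
The group $H^1(\g_0,E)$ vanishes if $z$ acts by a nonzero scalar, and it is one-dimensional for $E=k$. By Lemma \ref{lem:gen} and \eqref{shapiro} we obtain (2), as well as
\[
\dim H^1(\g,O)=m+1,\qquad\dim H^1(\g,\Omega^1_h)\leq1.
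\]

(1) The closed 1-forms modulo the exact ones have dimension $m$. Suppose that $\theta+c\kappa=\ev_f$ on $\g$. Evaluating on $z\in\g_0$ at the origin gives $c=0$. Then $\theta=df$, because $\g$ spans the $O$-module of derivations. Hence $\cZ$ maps onto $H^1(\g,O)$, and it contains the coboundaries.

(3) The cocycle $d\kappa:\g\to\Omega_h^1$ is not a coboundary, since its values on $P_1z$ do not all vanish at the origin. So a cocycle with values in $dO\subseteq\Omega_h^1$ has the form $X\mapsto\LL_X\beta+c\,d\kappa(X)$ with $\beta\in\Omega^1_h$. The image of $d\beta$ in $\Omega^2_h$ is then invariant. It vanishes by \eqref{frob}, as $z$ acts on the fibre by $2$.

Adding a multiple of $\alpha$, we find a lift $\theta\in\Omega^1$ of $\beta$ with $d\theta=\alpha\wedge\gamma$. Applying $d$ gives $d\alpha\wedge\gamma\equiv0$ modulo $\alpha$. Since $r\geq2$, this forces $\gamma\in O\alpha$, so $d\theta=0$. Hence $\LL_X\theta=d(\theta(X))$, and the cocycle is induced by $\theta+c\kappa$.
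\end{proof}

\subsection{Small simple modules}
We call a simple $\g$-module \emph{small} if it is non-trivial, has dimension at most $p^m$ and, in the Hamiltonian case, is restricted. Simple modules with $\chi(\g_{\geq1})=0$ have been studied by Shen, Holmes and Zhang, \cite{Sh,Ho,HZ}. We must allow arbitrary $p$-characters, and we prove what we need directly.

\begin{lem}\label{lem:char}
\begin{enumerate}
\item Every non-trivial simple $H(2r)$-module of dimension less than $p^m$ is small.
\item The $p$-character of a small $K(2r+1)$-module vanishes on $\g_{\geq1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The span of the conjugates of $\g_{-1}$ under $\operatorname{Aut}(\g)$ contains $U(\g_{\geq0})\g_{-1}=U(\g)\g_{-1}=\g$. So if $\chi\neq0$, we may assume $\chi(\g_{-1})\neq0$. Lemma \ref{lem:eig} with $\ga=\g_{-1}$ and $\gz=\gs$ then gives dimension at least $p^{2r}$.

(2) Let $\ga\subset P$ be the subalgebra generated by $x_1,\dots,x_r$, with maximal ideal $\mathfrak m$, and let $\gz=\sum\ga y_i$. The Lie algebra $\ga$ is abelian with zero $p$-map, so its eigenvalue on the module is $\lambda=\chi|_\ga$. The pairing in Lemma \ref{lem:eig} is $\lambda([f,gy_i])=\lambda(gf_{x_i})$.

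Call the largest $j$ with $\mu(\mathfrak m^j)\neq0$ the order of a functional $\mu$ on $\ga$. Suppose that $\lambda$ has order at least $2$. Multiplication by a suitable $x_i$ lowers the order by exactly one, so among the functionals $\lambda(g\,\cdot)$ there are $\mu_0,\mu_1,\mu_2$ of orders $0,1,2$. For a nonzero constant vector field $\partial$, the functional $\mu_j\circ\partial$ has order $j+1$. Hence the pairing has rank at least $3r>m$, a contradiction.

Thus $\chi(x_1^2)=0$, and the same holds for all conjugates of $x_1^2$. Their span $J$ is an ideal of $\g_{\geq0}$ containing $\gs$. The image of $\g_{\geq1}$ in $\g_{\geq0}/J$ is a nilpotent Lie algebra on which $\gs$ acts trivially. Its abelianization is zero by Lemma \ref{lem:gen}, so $\g_{\geq1}\subseteq J$.
\end{proof}

\begin{lem}\label{lem:gr}
Let $L=L_0\oplus\cdots\oplus L_s$ be a non-trivial graded simple $\g$-module, with $L_0,L_s\neq0$. Then $\dim L>p^m/2$. If $\dim L\leq p^m$, then:
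\begin{enumerate}
\item $L_0\cong S^aV$ and $L_s\cong S^bV$ as $\gs$-modules, with $a+b\leq3$;
\item if $a=1\leq b$, then $L_0\cong V_1$ as a $\g_0$-module.
\end{enumerate}
\end{lem}

\begin{proof}
The $\g_0$-modules $L_0$ and $L_s$ are simple. Let $\gn=\g_{<0}$ and $U=U_0(\gn)=\bigoplus_{i=0}^DU_{-i}$. The algebra $U$ acts on $L$, and $L=UL_s$, $L^*=UL_0^*$. The projection $\int:U\to U_{-D}\cong k$ defines a symmetric nondegenerate $\gs$-invariant form $\int uu'$.

Since $L$ is faithful and $\g_{D-3}\neq0$, the number $d=D-s$ satisfies $0\leq d\leq3$. There is a unique nonzero $\gs$-map $\pi:L_s\to U_{-d}\otimes L_0$ such that $uv=\int u\pi(v)$ for all $u\in U_{-s}$ and $v\in L_s$. The map $L\to\Hom(U,L_0)\cong U\otimes L_0$ is injective, and it identifies $L$ with the $U$-submodule generated by $\pi(L_s)$.

In the contact case let $\zeta$ span $\g_{-2}$. For the PBW filtration, $\operatorname{gr}U$ is the truncated symmetric algebra of $\gn$. The leading term of $\pi$ is either $\sigma$ or $\zeta\sigma$, where $\sigma\in S^eV\otimes\Hom(L_s,L_0)$ is invariant, and $e=d$ or $e=d-2$ respectively.

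Let $\rho$ be the rank of $\sigma$ as a matrix of polynomials. Choose a basis $v_1,\dots,v_{2r}$ of $V$ such that the coefficient of $v_1^e$ in $\sigma$ has rank $\rho$. Passing to leading terms, first for the PBW filtration and then for the degree in $v_1$, we get
\[
\dim L\geq\rho(p-3)p^{m-1}\qquad\text{or}\qquad\dim L\geq\rho(p-1)^2p^{m-2}
\]
in the two cases. Since $p\geq7$, we have $\dim L>\rho p^m/2$.

(1) Assume $\dim L\leq p^m$. Then $\rho=1$, so $\sigma=\sigma_0\sigma_1$ with $\sigma_0\in S^aV\otimes L_0$ and $\sigma_1\in S^bV\otimes L_s^*$. Here $a+b=e$, and we may take the coordinates of $\sigma_0$ to be coprime. For $X\in\gs$, the invariance of $\sigma$ shows that $X\sigma_0$ is a rational multiple of $\sigma_0$, hence a scalar multiple. As $\gs$ is perfect, $\sigma_0$ and $\sigma_1$ are invariant. The modules $S^aV$ and $S^bV$ are simple and self-dual, and (1) follows.

(2) Only the contact case needs proof. Here $e=d=b+1$. Identify $L_0$ with $V$, and $L_0^*$ with $V$ by means of $\{\,,\}$, so that elements of $U\otimes L_0$ become linear maps $V\to U$. By equivariance, after rescaling,
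\[
\pi(v^b)(w)=v^bw+c\{v,w\}\zeta v^{b-1}\qquad(v,w\in V)
\]
for some $c\in k$. Since $r\geq2$, there are linearly independent $v_1,v_2\in V$ with $\{v_1,v_2\}=0$. The element $F=v_2^b\pi(v_1^b)-v_1^b\pi(v_2^b)$ of $L$ satisfies
\[
F(w)=c\,\zeta v_1^{b-1}v_2^{b-1}\bigl(\{v_1,w\}v_2-\{v_2,w\}v_1\bigr).
\]
Evaluation at $v_1$ maps $L$ onto a left ideal containing $v_1^{b+1}$, and it kills $UF$. If $c\neq0$, then
\[
\dim L\geq\dim Uv_1^{b+1}+\dim U\zeta v_1^{b-1}v_2^b\geq\Bigl(\frac47+\frac67\cdot\frac67\cdot\frac57\Bigr)p^m>p^m.
\]
Thus $c=0$, and every element $l\in L$ is a map $w\mapsto uw$ with $u\in U$. For $l\in L_1$ and $w',w\in V$ we get $\{w,w'l\}=\int w'uw=\int uww'$. This expression is symmetric in $w$ and $w'$ whenever $\{w,w'\}=0$.

Let $z$ act on $L_0$ by $\mu$, and take $l=(zv)\cdot v'$ with $v\in V$ and $v'\in L_0$. By \eqref{bracket}, $[w',zv]=w'v+\{w',v\}z$. So for $\{w,w'\}=0$,
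\[
\{w,w'l\}=\{w',v'\}\{w,v\}+\mu\{w',v\}\{w,v'\}.
\]
Symmetry forces $\mu=1$.
\end{proof}

\begin{prop}\label{prop:small}
Every small module is isomorphic to a submodule of codimension at most one, either in a rank one module or in $O/k$.
\end{prop}

\begin{proof}
Let $L$ be small, with $p$-character $\chi$, and let $E$ be a simple quotient of $L$ as a $\g_{\geq0}$-module. Since $\chi(\g_{\geq1})=0$, we have $\g_{\geq1}E=0$.

\emph{Step 1.} Filter $L^*$ by the subspaces $\sum_{i\leq j}U(\gn)_{-i}E^*$. The associated graded module is generated by $E^*$ and has dimension $\dim L>1$, so it is non-trivial. Since $\g$ is perfect, it has a non-trivial composition factor, and $\dim L>p^m/2$ by Lemma \ref{lem:gr}. It also has a graded simple quotient with top component $E^*$. The dual $L(E)$ of this quotient has bottom component $E$, and $\dim L(E)\leq p^m$. Hence $E\cong S^aV$ for some $a\geq0$.

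\emph{Step 2.} By Step 1, a rank one module $O_\eta$ has exactly one non-trivial composition factor. By \eqref{frob}, $O_\eta$ has nonzero invariants only if $O_\eta\cong O$, and these are the constants. By duality, a trivial quotient of $O_\eta$ has dimension at most one. Extensions of trivial modules are trivial, so the non-trivial factor is a submodule of codimension at most one in $O_\eta$ or in $O/k$. It thus suffices to show that $L$ is a composition factor of a rank one module. If $\dim E=1$, this follows from \eqref{frob}.

\emph{Step 3.} Suppose that $E\cong V_1$. Then $\chi(\g_{\geq0})=0$, and $C_\chi(k)=O_\theta$ for a closed 1-form $\theta$. In the Hamiltonian case $\theta=0$. In the contact case we use Lemma \ref{lem:coc}(1), where $c=0$ because $z$ acts trivially on the fibre. Put $\nabla=d+\theta\wedge$, and let $X\in\g$ act on forms by
\[
\LL_X+\theta(X)=\nabla\iota_X+\iota_X\nabla .
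\]
For this action, $O_\theta\to\Omega^1_h\to\Omega^2_h$ is a complex of modules with differential $\nabla$, and $L\subseteq\Omega^1_h=C_\chi(V_1)$.

If $\nabla L\neq0$, then by \eqref{frob} some simple $\g_{\geq0}$-quotient $E'$ of $L$ is an $\gs$-composition factor of $\wedge^2V$. Such a factor is trivial or has highest weight $\varpi_2$. By Step 1, $\dim E'=1$, and we are done by Step 2.

If $\nabla L=0$, then every element of $L$ is represented by a $\nabla$-closed form. In the contact case this is shown as in the proof of Lemma \ref{lem:coc}(3). Since $\g$ maps $\nabla$-closed forms to $\nabla$-exact ones, $L=\g L\subseteq\nabla O_\theta$, and we are done again.

\emph{Step 4.} Let $a\geq1$, and let $S^bV$ be the top component of $L(E)$. If $a=1\leq b$, then Lemma \ref{lem:gr}(2) and Step 3 apply. Otherwise $b=0$ or $(a,b)=(2,1)$. By Lemma \ref{lem:gr}, the bottom component of the small module $L(E)^*$ is then one-dimensional or isomorphic to $V_1$. By Steps 2 and 3, $L(E)^*$ is a composition factor of a rank one module, and hence so is $L(E)$.

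Thus $L(E)$ embeds in a rank one module or in $O/k\subseteq\Omega^1_h$. Its only simple $\g_{\geq0}$-quotient is $E$. Since $a\geq1$, \eqref{frob} gives $E\cong V_1$, and Step 3 applies to $L$.
\end{proof}

\section{LSAs on $H(2r)$ and $K(2r+1)$}\label{sec5}

\begin{prop}\label{prop:H}
For $p>5$ and $r\geq1$, there are no LSAs on $H(2r)$.
\end{prop}

\begin{proof}
Let $q:\g\to M$ be a bijective 1-cocycle. A simple quotient of $M$ is small by Lemmas \ref{lem:triv} and \ref{lem:char}. By Proposition \ref{prop:small} it is the non-trivial composition factor $P_{<t}/k$ of $O$. So $M$ is the adjoint module, contrary to Lemma \ref{lem:jac}.
\end{proof}

For the contact algebras we produce kernel elements as $p$-th powers.

\begin{lem}\label{lem:ker}
Let $r\geq2$ and $\eta\in\cZ$. The space $\{X\in\hat K\mid\eta(X)\in k\}$ has dimension at least three.
\end{lem}

\begin{proof}
Consider $\tilde O=O[s]/(s^p-1)$, with the symplectic form $\omega=d(s\alpha)$ and the derivation $\mathcal E=s\partial_s$. We have $\iota_{\mathcal E}\omega=s\alpha$. The map $X\mapsto\tilde X=X-\kappa(X)\mathcal E$ identifies $\hat K$ with the derivations of $\tilde O$ which commute with $\mathcal E$ and preserve $\omega$. If $\eta=\theta+c\kappa$, then $\eta(X)=\tilde\theta(\tilde X)$ for the closed form $\tilde\theta=\theta-c\,ds/s$.

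Define the derivation $\xi$ by $\iota_\xi\omega=\tilde\theta$. It preserves $\omega$, and $[\mathcal E,\xi]=-\xi$. For $j\geq1$, the derivation $\xi^{p^j}$ preserves $\omega$ and commutes with $\mathcal E$, so it belongs to $\hat K$. It commutes with $\xi$ and hence preserves $\tilde\theta$. Thus $d(\tilde\theta(\xi^{p^j}))=0$, that is, $\eta(\xi^{p^j})\in k$.

The assertion of the lemma is a closed condition on $\eta$, and linear independence of $\xi^p,\xi^{p^2},\xi^{p^3}$ is an open one. It is therefore enough to verify the independence for one $\eta$. Use the coordinates $s$, $z'=z+\sum x_iy_i$, $x_i$ and $w_i=-2sy_i$, in which $\omega=ds\wedge dz'+\sum dw_i\wedge dx_i$. Take $\tilde\theta=dz'+ds/s+\sum c_i\,d(x_iw_i/s)$ with $c_i\in k$. Then
\[
\xi=\partial_s+\sum\frac{c_i}s(w_i\partial_{w_i}-x_i\partial_{x_i})+\Bigl(\sum\frac{c_ix_iw_i}{s^2}-\frac1s\Bigr)\partial_{z'} .
\]
Applying $\xi^p$ to the coordinates, and using $\xi(x_iw_i)=0$, we find
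\[
\xi^p=\partial_{z'}+\sum(c_i^p-c_i)(w_i\partial_{w_i}-x_i\partial_{x_i}).
\]
If $c_1^p-c_1$ and $c_2^p-c_2$ are linearly independent over $\F_p$, then $\xi^p,\xi^{p^2},\xi^{p^3}$ are linearly independent over $k$.
\end{proof}

\begin{prop}\label{prop:K}
For $p>5$ and $r\geq2$, there are no LSAs on $K(2r+1)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:triv}, an LSA gives a surjective 1-cocycle $q:\g\to L$ with $L$ small. We go through the two possibilities in Proposition \ref{prop:small}.

If $L\subseteq O/k$, then $\dim L\geq p^m-2$. But $q$ has rank at most $p^m-3$ by Lemmas \ref{lem:coc}(3) and \ref{lem:ker}.

If $L\subseteq O_\eta$, then $\dim L\geq p^m-1$. By Lemma \ref{lem:ker}, every element of $\cZ$ has rank at most $p^m-2$. This settles the case $O_\eta\cong O$, by Lemma \ref{lem:coc}(1). Otherwise $q=\ev_a$ for some $a\in O_\eta$, by Lemma \ref{lem:coc}(2). If $a$ is a unit, then $\ev_a=a\,(da/a+\eta)$ with $da/a+\eta\in\cZ$, so its rank is at most $p^m-2$. The units are dense in $O$, so the same bound holds for every $a$. This contradicts the surjectivity of $q$.
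\end{proof}

\section{Examples of LSAs on $\psl_n$, $S(m)$ and $K(3)$}\label{sec6}

\subsection{The algebras $\psl_n$ in characteristic two}

\begin{prop}\label{prop:psl}
If $p=2$, then $\psl_n$ admits an LSA for every $n\geq3$.
\end{prop}

\begin{proof}
Let $Q$ be the space of homogeneous quadratic polynomials in $v=(v_1,\dots,v_n)$. It is a $\gl_n$-module via $(Xf)(v)=-df_v(Xv)$. For a symmetric bilinear form $B$ put $q_B(X)(v)=B(v,Xv)$. Then
\[
(Xq_B(Y))(v)=-B(Xv,Yv)-B(v,YXv),
\]
so $q_B:\gl_n\to Q$ is a 1-cocycle.

Choose distinct $t_1,\dots,t_n\in k$. Let $B_1$ and $B_2$ be the diagonal forms with entries $1$ and $t_i$ respectively, and let $q=(q_{B_1},q_{B_2}):\gl_n\to Q\oplus Q$. On elementary matrices,
\[
q(E_{ij})=(v_iv_j,\ t_iv_iv_j).
\]
Let $\Sigma\subset Q\oplus Q$ be spanned by the elements $(v_i^2,0)$ and $(0,v_i^2)$. Since $p=2$, this is a trivial submodule, and scalar matrices act on $Q$ as zero. The formula shows that $q$ maps the matrices with zero diagonal bijectively onto a complement of $\Sigma$, and the diagonal matrices injectively into $\Sigma$.

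Let $\mathfrak t$ be the space of traceless diagonal matrices. It contains the center $Z$ of $\sll_n$. Choose a complement $\Sigma_0$ of $q(\mathfrak t)$ in $\Sigma$. Then $M=(Q\oplus Q)/(\Sigma_0+q(Z))$ is a $\psl_n$-module, and $q$ induces a bijective 1-cocycle $\psl_n\to M$.
\end{proof}

\subsection{The algebras $S(m)$ and $K(3)$}
Both examples use the same vector field. Write the truncated polynomial algebra in $m$ variables as
\[
O=k[u_1,\dots,u_{m-1},w]/(u_i^p-1,\,w^p).
\]
Choose $c_1,\dots,c_{m-1}\in k$ linearly independent over $\F_p$, and put
\[
\xi=\partial_w+\sum c_iu_i\partial_{u_i},\qquad\theta_i=du_i/u_i-c_i\,dw .
\]
The forms $\theta_i$ are closed, and their common kernel is $O\xi$. On the subspace $u^ak[w]$, the field $\xi$ acts as $\partial_w+\sum a_ic_i$. Consequently
\begin{equation}\label{xi}
\ker\xi=k,\qquad w^{p-1}\notin\xi(O).
\end{equation}

\begin{prop}\label{prop:S}
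The algebra $S(m)$, $m\geq3$, admits an LSA.
\end{prop}

\begin{proof}
The algebra $S(m)$ consists of the derivations $X$ for which $\iota_X\omega$ is exact, where $\omega=dx_1\wedge\dots\wedge dx_m$. Its dimension is $(m-1)(p^m-1)$. Put $u_i=1+x_i$ for $i<m$ and $w=x_mu_1\cdots u_{m-1}$. Then $\omega=\theta_1\wedge\dots\wedge\theta_{m-1}\wedge dw$.

The space $O'=\{f\in O\mid f\omega\text{ is exact}\}$ is a submodule of $O$. It is spanned by the monomials $u^aw^b$ other than $w^{p-1}$. For $X\in S(m)$, the form $\theta_i(X)\omega=\theta_i\wedge\iota_X\omega$ is exact. Since the $\theta_i$ are closed,
\[
q:S(m)\to(O')^{m-1},\qquad q(X)=(\theta_1(X),\dots,\theta_{m-1}(X)),
\]
is a 1-cocycle, and the two spaces have the same dimension.

Suppose that $q(X)=0$. Then $X=f\xi$, and $0=d\iota_X\omega=\xi(f)\omega$. By \eqref{xi}, $f$ is constant. The form $\iota_\xi\omega$ is not exact, because its product with the closed form $w^{p-1}dw$ is $\pm w^{p-1}\omega$. Hence $f=0$, and $q$ is bijective.
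\end{proof}

\begin{prop}\label{prop:K3}
For $p>3$, the algebra $K(3)$ admits an LSA.
\end{prop}

\begin{proof}
Here $K(3)=\hat K$ has dimension $p^3$. After a change of coordinates we may take $\alpha=dz-y\,dx$. Put
\[
w=x,\qquad u_1=1+z-y/c_2,\qquad u_2=1+z-y/c_1 .
\]
Then $\xi(x)=1$ and $\xi(z)=y$, so $\alpha(\xi)=0$. The closed form $\omega=\theta_1\wedge\theta_2$ has kernel $O\xi$, and therefore $\alpha\wedge\omega=0$.

Consider the $K(3)$-module
\[
N=\{\beta\in\Omega^1\mid\alpha\wedge d\beta=0\}/dO .
\]
The map $\beta\mapsto\alpha\wedge d\beta$ is onto $\Omega^3$, as it sends $f\alpha$ to $f\alpha\wedge d\alpha$. Hence $\dim N=2p^3-(p^3-1)=p^3+1$.

For $X\in K(3)$ we have $\alpha\wedge d\iota_X\omega=\alpha\wedge\LL_X\omega=0$, so $\iota_X\omega$ defines an element $q(X)\in N$. The identity
\[
\LL_X\iota_Y\omega-\LL_Y\iota_X\omega=\iota_{[X,Y]}\omega-d\iota_Y\iota_X\omega
\]
shows that $q$ is a 1-cocycle.

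Suppose that $\iota_X\omega=df+c\,w^{p-1}dw$ with $f\in O$ and $c\in k$. Evaluating on $\xi$ gives $\xi(f)+cw^{p-1}=0$. By \eqref{xi}, $c=0$ and $f$ is constant. So $X\in O\xi$ and $\alpha(X)=0$, whence $X=0$. Thus $q$ is injective, and its image does not contain the class $\gamma$ of $w^{p-1}dw$. Since this form is closed, $k\gamma$ is a trivial submodule of $N$. The induced 1-cocycle $K(3)\to N/k\gamma$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $p=2$, the algebras $\psl_n$ admit LSAs by Proposition \ref{prop:psl}. For $p=3$ we have $\sll_2\cong W(1)$, which admits an LSA. All other classical simple Lie algebras are covered by Proposition \ref{prop:cl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The LSA on $W(m)$ was recalled in the introduction, and Propositions \ref{prop:S} and \ref{prop:K3} provide LSAs on $S(m)$ and $K(3)$. By the classification theorem, every other restricted simple Lie algebra is classical, or $H(2r)$, or $K(2r+1)$ with $r\geq2$. These admit no LSAs by Propositions \ref{prop:cl}, \ref{prop:H} and \ref{prop:K}.
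\end{proof}

\end{document}
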